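\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tb}{\tan\beta}
\newcommand{\stb}{s_{2\beta}}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\tev}{\,\mathrm{TeV}}
\newcommand{\ssi}{\sigma_{\rm SI}}
\DeclareMathOperator{\erfc}{erfc}

\title{Analytic Cosmological and Experimental Constraints\\
on the Pseudoscalar Funnel of the CMSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a closed-form lower bound on the spin-independent scattering cross
section of a thermal neutralino that annihilates through the heavy Higgs
resonance, for $\mu>0$. It holds for any position of the pole, any
bino--higgsino composition and any relic abundance up to the observed one.
It needs neither renormalization-group evolution nor a prediction of the light
Higgs mass. For purely resonant annihilation, the LZ limit then requires both
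$m_A$ and $2m_\chi$ to lie below $3.4\tev$ in general, below $1.7\tev$ for
$\tb\ge45$ and below $1.55\tev$ for $\tb\ge50$. The last two values are smaller
than the lower limits on $m_A$, $1.9$ and $2.0\tev$, from LHC searches for
$H/A\to\tau\tau$. The wide funnel that appears in the Constrained MSSM (CMSSM)
at such $\tb$ is therefore excluded, for all $m_0$ and $A_0$, unless other
processes supply more than $18\%$ ($35\%$ for $\tb\ge50$) of the annihilation.
We assume standard freeze-out, tree-level neutralino couplings and moderate
threshold corrections to the down-type Yukawa couplings.
\end{abstract}

\section{Introduction}\label{sec:intro}

A supersymmetric spectrum with a stable lightest neutralino $\chi$ is viable
only if $\chi$ is not overproduced in the early Universe. With the measured
density of cold dark matter~\cite{planck} this means
\begin{equation}
\xi\equiv\frac{\Omega_\chi h^2}{0.120}\le1 .
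\label{eq:xi}
\end{equation}
The condition is especially restrictive in the CMSSM, which is specified by
$\tb$, the unified soft terms $m_{1/2}$, $m_0$ and $A_0$, and the sign of $\mu$.
There $\chi$ is usually bino-like and annihilates too slowly. One remedy is the
resonance $\chi\chi\to A\to f\bar f$ near $m_A=2m_\chi$~\cite{gs,dn,efgos}.

Roszkowski, Ruiz de Austri and Nihei~\cite{rrn} found that for $\mu>0$ this
`funnel' opens at $\tb\gtrsim45$ and carries the allowed region to superpartner
masses in the TeV range. They also showed that its location depends strongly on
the top and bottom masses and on the scale at which the Higgs potential is
minimized, and they questioned whether spectrum codes are reliable there.
This sensitivity makes it hard to settle the fate of the funnel by scanning
the $(m_{1/2},m_0)$ plane.

Later studies have nevertheless been numerical. Hooper et al.~\cite{hooper}
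found a smallest scattering cross section in the funnel of the general MSSM and
estimated that closing it needs a sensitivity of about
$3\times10^{-48}\,\mathrm{cm}^2$. The complementarity of direct detection and
$H/A\to\tau\tau$ searches was discussed in Refs.~\cite{ass,master}.
Ellis et al.~\cite{eoss} found that the CMSSM funnel strips with $A_0=0$, at
selected values of $\tb$, conflict with the computed light Higgs mass.
Most recently, Bao, Bisal and Cao~\cite{bbc} used lower envelopes of the
scattering rate to close the $Z$ and $h$ resonances, also for $\xi<1$.
They list the heavy Higgs resonance among the options that remain.

That case is harder, because annihilation and scattering are controlled by
different couplings and the mass of the mediator is unknown. We deal with the
first difficulty by an identity between the $A\chi\chi$ and $h\chi\chi$
couplings, and with the second by an inequality for the relic abundance that is
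uniform in the position of the pole. Together they give the bound
(\ref{eq:floor}), which involves low-energy quantities only. The sensitivity
noted in Ref.~\cite{rrn} then drops out of the problem.

\section{Experimental Constraints}\label{sec:expt}

We write $m\equiv m_\chi$ and $\hat m\equiv m/\mathrm{TeV}$. For heavy dark
matter the $90\%$~CL limit of LZ~\cite{lz} on the spin-independent cross section
per nucleon is linear in the mass. In the parametrization used, for example, in
Ref.~\cite{bmu}, and with the local density rescaled by $\xi$, it reads
\begin{equation}
\xi\,\ssi\le R\times3\times10^{-47}\,\hat m\ \mathrm{cm}^2,\qquad R=1 .
\label{eq:lz}
\end{equation}
We will also consider $1<R\le2$, to see how large an overestimate of the
scattering rate our conclusions can tolerate.

For the nucleon matrix elements we use $\sigma_{\pi N}=42.2$~MeV and
$\sigma_s=44.9$~MeV~\cite{flag}, as in Ref.~\cite{bbc}, and the leading-order
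heavy-quark terms~\cite{svz}. The sums of
$\langle N|m_q\bar qq|N\rangle/m_N$ over $d,s,b$ and over $u,c,t$, averaged over
proton and neutron, are then $0.146$ and $0.149$. We take $f_D=0.14$ and
$f_U=0.15$, which slightly lowers the predicted rate.

ATLAS has searched for $H/A\to\tau\tau$ in $192\,\mathrm{fb}^{-1}$ of
data~\cite{atlas}. In the $M_h^{125}$ benchmark~\cite{bench} it excludes, at
$95\%$~CL, $\tb>8$, $19$ and $50$ at $m_A=1$, $1.5$ and $2\tev$, respectively.
We interpolate linearly between the last two points, which is conservative for a
convex contour. This gives
\begin{equation}
m_A>1.84,\ \ 1.9,\ \ 2.0\tev\qquad\mbox{for}\qquad\tb\ge40,\ \ 45,\ \ 50 .
\label{eq:atlas}
\end{equation}
At large $\tb$ the signal is proportional to
$\tan^2\!\beta\;\mathrm{BR}(A\to b\bar b)$. It decreases slowly with the
threshold correction $\Delta_b$ to the bottom mass~\cite{hrs}, and at these
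$\tb$ the benchmark has a larger $\Delta_b$ than we allow below. We therefore
apply (\ref{eq:atlas}) as it stands, assuming that decays of $H$ and $A$ into
superpartners are negligible.

\section{Procedure}\label{sec:proc}

We first list the assumptions. We then relate the couplings to each other, bound
the annihilation rate, and convert that bound into one on $\ssi$. No numerical
code is used. Every derived number follows from the formulae displayed.

\paragraph{Assumptions.}
\begin{enumerate}
\item[(i)] The parameters are real, with $\mu,M_1>m_Z$, $M_2\ge1.5M_1$ and
$2\le\tb\le65$, so that $\stb\equiv\sin2\beta\ge0.03$. Gaugino mass unification
gives $M_2\simeq1.8M_1$.
\item[(ii)] The Higgs sector is in the decoupling limit, with $H$ and $A$ of equal
mass and width. Neutralino couplings are taken at tree level. Scattering proceeds
by $h$ and $H$ exchange, and squark exchange is neglected.
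\item[(iii)] The abundance follows the standard Boltzmann equation in a
radiation-dominated Universe, with kinetic equilibrium~\cite{gg,eg}.
\item[(iv)] The couplings of $H$ and $A$ to down-type quarks are proportional to
$\tb/(1+\Delta_q)$ with $\Delta_q\le0.2$.
\end{enumerate}
For orientation on (iv), the gluino loop with degenerate squarks and gluino gives
$\Delta_q\simeq\alpha_s\mu\tb/(3\pi m_{\tilde g})$. This is $0.19$ for $\tb=50$,
$\mu=2\tev$ and $m_{\tilde g}=4.5\tev$, which represents the CMSSM points that
decide our result. A statement below about $\tb\ge t_0$ in fact needs only
$\tb/(1+\Delta_q)\ge t_0/1.2$.

With $v=246\gev$, the relative width $\gamma\equiv\Gamma_A/m_A$
obeys~\cite{djouadi}
\begin{equation}
\gamma\ge\frac1{8\pi v^2}\left[\left(\frac{3k_{\rm QCD}\,m_b^2}{(1+\Delta_b)^2}
+m_\tau^2\right)\tan^2\!\beta+3m_t^2\cot^2\!\beta\right],
\end{equation}
where $k_{\rm QCD}\simeq1.15$, the quark masses are evaluated at $m_A$, and the
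small threshold correction to $m_\tau$ is neglected. Since
$m_b(3\tev)\simeq2.26\gev$,
\begin{equation}
\gamma\ge10^{-5}\tan^2\!\beta\qquad(m_A\le3\tev).
\label{eq:width}
\end{equation}
For heavier $A$ we use only half of this value. Including the top term gives
$\gamma\ge10^{-3}$ for every $\tb$ when $m_A\le5\tev$. We also take $\gamma\le0.1$,
as holds for perturbative Yukawa couplings.

We define
\begin{equation}
M\equiv\max(m_A,2m),
\end{equation}
and assume $m\ge0.6\tev$ in the rest of this Section. Lighter neutralinos will
not need separate treatment.

\paragraph{Couplings.}
Up to a sign, the characteristic polynomial of the neutralino mass matrix is
\begin{equation}
P(\lambda)=(M_1-\lambda)(M_2-\lambda)(\mu^2-\lambda^2)
-m_Z^2(M_{\tilde\gamma}-\lambda)(\lambda+\mu\stb),
\end{equation}
with $M_{\tilde\gamma}=c_W^2M_1+s_W^2M_2$. It is positive on $[-\mu,0]$, because
there $(M_1-\lambda)(\mu-\lambda)>m_Z^2$, $M_2>M_{\tilde\gamma}$ and
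$\mu+\lambda>\lambda+\mu\stb$. It is negative at $\lambda=\min(M_1,\mu)$.
The eigenvalue of smallest modulus therefore satisfies $0<m<\min(M_1,\mu)$.

Let $(N_1,\dots,N_4)$ be its unit eigenvector in the basis
$(\tilde B,\tilde W,\tilde H_d,\tilde H_u)$, and put $z=s_WN_1-c_WN_2$.
The two higgsino rows of the eigenvalue equation are
$mN_3+\mu N_4=-m_Zc_\beta z$ and $\mu N_3+mN_4=m_Zs_\beta z$. Hence
\begin{equation}
N_3=m_Zz\,\frac{\mu s_\beta+mc_\beta}{\mu^2-m^2},\qquad
N_4=-m_Zz\,\frac{\mu c_\beta+ms_\beta}{\mu^2-m^2}.
\end{equation}
Write $\mathcal L=\frac12\bar\chi(g_hh+g_HH+ig_A\gamma_5A)\chi$, with the sign of
$H$ chosen so that it couples to down-type quarks with the same sign as $h$.
The three couplings are $2m_Zz/v$ times $c_\beta N_3-s_\beta N_4$,
$s_\beta N_3+c_\beta N_4$ and $s_\beta N_3-c_\beta N_4$, respectively. With
$K\equiv2m_Z^2z^2/v$ they become
\begin{equation}
g_h=K\frac{m+\mu\stb}{\mu^2-m^2},\qquad
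g_H=K\frac{\mu|\cos2\beta|}{\mu^2-m^2},\qquad
g_A=K\frac{\mu+m\stb}{\mu^2-m^2}.
\label{eq:couplings}
\end{equation}
The CP-even expressions are familiar from work on blind spots~\cite{chpr,hw}.
No expansion in the mixing has been made. All three couplings are positive, and
\begin{equation}
\frac{\tb-1}{\tb+1}\,g_A\le g_H\le g_A .
\label{eq:gH}
\end{equation}
Next, $g_A^2-g_h^2=K^2\cos^22\beta/(\mu^2-m^2)$ and
$g_h-\stb g_A=Km\cos^22\beta/(\mu^2-m^2)$. The parameter $\mu$, which is the
hardest one to compute in the CMSSM, can thus be eliminated:
\begin{equation}
g_A^2-g_h^2=\frac Km\,(g_h-\stb g_A)>0 .
\label{eq:identity}
\end{equation}

It remains to bound $K$. The wino row, multiplied by $z$, reads
$(M_2-m)N_2z=-c_Wvg_h/2$. Therefore
$z^2=s_WN_1z+c_W^2vg_h/[2(M_2-m)]$. Using $s_WN_1z\le(s_W^2+z^2)/2$ and
$M_2-m\ge m/2$, we obtain
\begin{equation}
K\le\tfrac12g'^2v+\frac{4m_W^2}{m}\,g_h .
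\label{eq:K}
\end{equation}
At the TeV scale $g'=0.363$, and the first term equals $16.2\gev$.

\paragraph{Annihilation.}
Let $x=m/T$. The total yield $Y$ of superpartners obeys~\cite{gg,eg}
\begin{equation}
\frac{dY}{dx}=-\Lambda(x)\,(Y^2-Y_{\rm eq}^2),\qquad
\Lambda(x)=\sqrt{\frac\pi{45}}\,M_{\rm Pl}\,m\,
\frac{g_*^{1/2}\langle\sigma_{\rm eff}v\rangle}{x^2},
\end{equation}
with $M_{\rm Pl}=1.221\times10^{19}\gev$. Its present value is
$Y_0=4.37\times10^{-13}\,\xi/\hat m$. Since $Y$ starts in equilibrium and
$Y_{\rm eq}$ decreases, $Y\ge Y_{\rm eq}$. Also $d(1/Y)/dx\le\Lambda$.
Integrating from $x=23$ gives
\begin{equation}
\frac1{Y_0}\le\frac1{Y_{\rm eq}(23)}+I,\qquad I\equiv\int_{23}^\infty\Lambda\,dx .
\label{eq:boltz}
\end{equation}
This is not a freeze-out approximation. It holds with any lower limit, and $23$
is merely convenient. With at most $107$ entropy degrees of freedom,
$Y_{\rm eq}\ge(45/4\pi^4)(2/107)\,x^2K_2(x)$, which is $3.31\times10^{-11}$ at
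$x=23$. By (\ref{eq:xi}),
\begin{equation}
I\ge\frac{1-0.0132/\hat m}{Y_0}.
\label{eq:Ilower}
\end{equation}

Let $I_{\rm res}$ be the part of $I$ due to $\chi\chi\to A,H\to$ anything in the
$s$ channel, and define
\begin{equation}
f\equiv I_{\rm res}/I .
\label{eq:f}
\end{equation}
All other diagrams, their interference with the resonance, and all
co-annihilations make up the remainder $1-f$. Purely resonant annihilation means
$f=1$. Co-annihilating states multiply the $\chi\chi$ term in
$\langle\sigma_{\rm eff}v\rangle$ by a factor below one, so we may omit that
factor in an upper bound on $I_{\rm res}$.

Put $s=4m^2(1+\epsilon)=4m^2e^\tau$. The $A$ and $H$ amplitudes do not interfere
after the spin sum, and
\begin{equation}
\sigma_{\rm res}v_{\rm lab}=
\frac{\gamma s}{(s-m_A^2)^2+\gamma^2s^2}\;
\frac{g_A^2(1+\epsilon)+g_H^2\,\epsilon}{1+2\epsilon}
\le\frac{g_A^2\,\gamma s}{(s-M^2)^2+\gamma^2s^2},
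\end{equation}
where we used (\ref{eq:gH}) and $s\ge4m^2$. The last denominator equals
\[
2sM^2\left[\sqrt{1+\gamma^2}\,\cosh(\tau-\tau_R)-1\right],\qquad
e^{\tau_R}=\frac{M^2}{4m^2\sqrt{1+\gamma^2}} .
\]
From $\cosh u\ge1+u^2/2$ and $2(\sqrt{1+\gamma^2}-1)\ge\gamma^2/(1+\gamma^2/4)$
we get
\begin{equation}
\sigma_{\rm res}v_{\rm lab}\le\Big(1+\frac{\gamma^2}4\Big)\frac{g_A^2}{M^2}\,
\frac{\gamma}{(\tau-\tau_R)^2+\gamma^2}.
\label{eq:lorentz}
\end{equation}

The relativistic thermal average is~\cite{gg}
\[
\langle\sigma v\rangle=\int_0^\infty\!\sigma v_{\rm lab}\,\mathcal K\,d\epsilon,
\qquad
\mathcal K=\frac{2x}{K_2^2(x)}\,\sqrt\epsilon\,(1+2\epsilon)\,
K_1\big(2x\sqrt{1+\epsilon}\big).
\]
Bernoulli's inequality, applied to the representation
\[
K_\nu(y)=\sqrt{\frac\pi{2y}}\,\frac{e^{-y}}{\Gamma(\nu+\frac12)}
\int_0^\infty e^{-t}\,t^{\nu-1/2}\Big(1+\frac t{2y}\Big)^{\nu-1/2}dt ,
\]
shows that $\sqrt{2y/\pi}\,e^yK_\nu(y)$ is at most $1+3/(8y)$ for $\nu=1$ and at
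least $1+15/(8y)$ for $\nu=2$. We also have
$\epsilon\le\tau e^{\tau/2+\tau^2/24}$, $1+2\epsilon\le e^{2\tau}$ and
$2(\sqrt{1+\epsilon}-1)\ge\tau+\tau^2/4$. For $x\ge23$ it follows that
\begin{equation}
\frac{\mathcal K\,d\epsilon}{x^2}
\le\frac2{\sqrt\pi}\sqrt{\frac\tau x}\;
\frac{1+\frac3{16x}}{(1+\frac{15}{8x})^2}\;e^{-(x-3)\tau}d\tau
\le\frac2{\sqrt\pi}\sqrt{\frac\tau{x-3}}\;\frac{e^{-(x-3)\tau}}{1+5/x}\,d\tau .
\label{eq:kernel}
\end{equation}

For the Standard Model plasma~\cite{eos} we adopt the envelope
$g_*^{1/2}\le\min\{9.3\,(1+T/300\gev),\,10.5\}$. Then
$g_*^{1/2}/(1+5/x)\le\bar g$, where $\bar g=9.3$ for $m\le1.5\tev$ and
$\bar g=10.5$ otherwise. The remaining integral of (\ref{eq:kernel}) over
$x\ge23$ is $2\erfc\sqrt{20\tau}\,d\tau$. With (\ref{eq:lorentz}) this yields
\begin{equation}
I_{\rm res}\le\sqrt{\frac\pi{45}}\,M_{\rm Pl}\,m\,\bar g\,
\Big(1+\frac{\gamma^2}4\Big)\frac{2\pi g_A^2}{M^2}\,
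\mathcal F(20\tau_R,20\gamma),
\label{eq:Iupper}
\end{equation}
where
\begin{equation}
\mathcal F(a,w)=\frac1\pi\int_0^\infty\frac{w\,\erfc\sqrt t}{(t-a)^2+w^2}\,dt,
\qquad F(w)\equiv\max_a\mathcal F(a,w)\le1 .
\end{equation}
For $w\to0$ one recovers the error function known from narrow
resonances~\cite{gg}. Other analytic estimates are given in Refs.~\cite{br,fs}.
What we need here is an inequality valid for every $m_A$.

Combining (\ref{eq:Ilower}), (\ref{eq:f}) and (\ref{eq:Iupper}), we find
\begin{equation}
\xi g_A^2\ \ge\ g^2\equiv\frac{C\,f}{F(20\gamma)}\Big(\frac M{2\tev}\Big)^2,
\qquad
C=\begin{cases}4.7\times10^{-5},&m\le1.5\tev,\\
4.2\times10^{-5},&\mbox{any }m.\end{cases}
\label{eq:relic}
\end{equation}

\paragraph{The function $F$.}
Widths add under convolution of Lorentzians. Thus $\mathcal F(\cdot,w+w')$ is an
average of translates of $\mathcal F(\cdot,w)$, and $F$ is non-increasing.
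A lower bound on $\gamma$ is therefore enough in (\ref{eq:relic}).

To evaluate $\mathcal F$, let $\Psi(y)=\int_0^\infty\erfc\sqrt t\;dt/(t+y^2)$.
Then $\pi\mathcal F=\mathrm{Im}\,\Psi$ at $y^2=-a-iw$, $\mathrm{Re}\,y>0$.
An integration by parts gives $\Psi'(y)=-2/y+2\sqrt\pi\,e^{y^2}\erfc y$, and
$e^{y^2}\erfc y=\sum_{n\ge0}(-y)^n/\Gamma(1+n/2)$. The constant of integration is
real. Writing $-a+iw=\rho e^{i\phi}$, we obtain the everywhere convergent series
\begin{equation}
\pi\mathcal F(a,w)=\phi+2\sqrt\pi\sum_{k\ge1}
\frac{(-1)^k\rho^{k/2}\sin(k\phi/2)}{k\,\Gamma\big(\frac{k+1}2\big)} .
\label{eq:series}
\end{equation}

We must also know that a local maximum in $a$ is the global one. The probability
density $2\erfc\sqrt t$ has Laplace transform $2/[\sqrt{1+p}\,(1+\sqrt{1+p})]$.
Minus its logarithmic derivative is the Laplace transform of
$\frac12(e^{-t}+\erfc\sqrt t)$, a decreasing function. The density is therefore
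self-decomposable, and so is its convolution $2\mathcal F(\cdot,w)$ with a Cauchy
law. By Yamazato's theorem~\cite{yamazato}, every self-decomposable distribution
on the line is unimodal.

It thus suffices to find where $\partial_a\mathcal F$ changes sign. For $w=0.4$,
for example, twelve terms of (\ref{eq:series}) give $\pi\mathcal F=0.7300$ and
$\pi\partial_a\mathcal F=0.097$ at $a=0.26$. At $a=0.30$ they give $0.7315$ and
$-0.019$. The maximum is $F(0.4)=0.2329$. Table~\ref{tab:F} lists the values we
need.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$\gamma$       & 0.001 & 0.005 & 0.010 & 0.016 & 0.020 & 0.025\\ \hline
maximizing $a$ & 0.05  & 0.13  & 0.20  & 0.26  & 0.29  & 0.33\\
$F(20\gamma)$  & 0.64  & 0.432 & 0.331 & 0.264 & 0.233 & 0.205\\ \hline
\end{tabular}
\caption{The function $F$ from the series (\ref{eq:series}), rounded up.}
\label{tab:F}
\end{table}

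\paragraph{Scattering.}
Higgs exchange gives
\begin{equation}
\ssi=\sigma_0\left[g_h+g_H\frac{m_h^2}{m_A^2}\,
\frac{f_D\tb/(1+\Delta_q)-f_U\cot\beta}{f_D+f_U}\right]^2,
\end{equation}
where $\sigma_0=m_N^4(f_D+f_U)^2/(\pi v^2m_h^4)=5.4\times10^{-43}\,\mathrm{cm}^2$
for the measured $m_h=125.2\gev$. Both terms in the bracket are positive.
By (\ref{eq:gH}) and $m_A\le M$,
\begin{equation}
\ssi\ge\sigma_0(g_h+\eta g_A)^2,\qquad
\eta=0.37\,\tb\,\frac{m_h^2}{M^2}=0.0058\,\tb\Big(\frac{1\tev}M\Big)^2
\label{eq:eta}
\end{equation}
for $\tb\ge32$. The same inequality holds with $\eta=0$ for every $\tb$.
The limit (\ref{eq:lz}) then requires
\begin{equation}
\sqrt\xi\,(g_h+\eta g_A)\le G\sqrt{\hat m},\qquad G=7.46\times10^{-3}\sqrt R .
\label{eq:G}
\end{equation}
For $R\le2$ and $m\ge0.6\tev$, Eqs.~(\ref{eq:K}) and (\ref{eq:G}) imply
$\sqrt\xi\,K\le16.6\gev$.

\section{Results}\label{sec:results}

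We begin with the general bound. Multiply (\ref{eq:identity}) by $\xi$ and use
$\sqrt\xi K/m\le\kappa\equiv0.0166/\hat m$. Completing the square gives
\[
\Big(\sqrt\xi\,g_h+\frac\kappa2\Big)^2\ge
\xi g_A^2+\kappa\stb\sqrt\xi\,g_A+\frac{\kappa^2}4 .
\]
Now insert (\ref{eq:relic}) and (\ref{eq:eta}). Under assumptions (i)--(iv), any
point with $\xi\le1$ and $m\ge0.6\tev$ either exceeds the LZ limit by more than a
factor of two or satisfies
\begin{equation}
\boxed{\ \xi\,\ssi\ \ge\ \sigma_0\left[\sqrt{g^2+\kappa\stb\,g+\frac{\kappa^2}4}
-\frac\kappa2+\eta\,g\right]^2 .\ }
\label{eq:floor}
\end{equation}
The right-hand side contains neither $\mu$ nor $\xi$. A subdominant neutralino
therefore gains nothing. At large masses the bound grows like $M^2$, while the
experimental limit grows only like $m$, so the funnel must end.

To find the end point we define the funnel by $m_A\le2.5\,m$. This contains the
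customary window $|m_A/m-2|<0.4$~\cite{master}, and it implies
$0.4M\le m\le0.5M$. We will exclude only values $M>1.5\tev$, for which
$m>0.6\tev$ automatically. Equations (\ref{eq:lz}) and (\ref{eq:floor}) are
compatible only if $L\ge0$ and
\begin{equation}
g^2\le\Phi(m)\equiv L^2+\kappa\,(L-0.03\,g),\qquad
L\equiv G\sqrt{\hat m}-\eta g .
\label{eq:test}
\end{equation}

Two evaluations of $\Phi$ are enough to exclude a whole range of masses.
Fix $M=M_0$ and suppose that, at $m=0.4M_0$,
\begin{equation}
G\sqrt{\hat m}\ge\max\{4\eta g,\ 3(\eta+0.03)g\}.
\label{eq:side}
\end{equation}
With $y=\sqrt{\hat m}$ we have
$d^2\Phi/dy^2=2G^2+0.0332\,[Gy-3(\eta+0.03)g]/y^4>0$. Hence $\Phi$ is largest at
$m=0.4M_0$ or $m=0.5M_0$. Next rescale $M$ and $m$ by $\lambda\ge1$, at fixed
$Cf/F$ and $\tb$. Then $g\to\lambda g$, $\kappa\to\kappa/\lambda$ and
\[
L\to\sqrt\lambda\,Gy-\eta g/\lambda\le\lambda L ,
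\]
by (\ref{eq:side}) and $\lambda-1/\lambda\le4(\lambda-\sqrt\lambda)$.
So $\Phi/g^2$ cannot grow. If (\ref{eq:test}) fails at both ends for $M=M_0$, it
fails throughout the funnel for all $M\ge M_0$. The exclusion extends to larger
$f$, $\gamma$ and $\eta$, since these only raise (\ref{eq:floor}).

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c||c|c|c|}\hline
$\tb\ge$ & $M_0$ [TeV] & $F$ & $f$ & $R$ & $g^2$ &
$\Phi(0.4M_0)$ & $\Phi(0.5M_0)$\\ \hline\hline
50 & 1.55 & 0.205 & 1    & 1    & 137.7 & 129.8 & 129.3\\
45 & 1.70 & 0.233 & 1    & 1    & 145.7 & 140.3 & 139.4\\
40 & 1.83 & 0.264 & 1    & 1    & 149.1 & 147.9 & 147.0\\
32 & 2.15 & 0.331 & 1    & 1    & 164.1 & 157.2 & 157.7\\ \hline
50 & 2.00 & 0.205 & 0.65 & 1    & 149.0 & 146.0 & 146.3\\
45 & 1.90 & 0.233 & 0.82 & 1    & 149.3 & 146.3 & 146.0\\
50 & 2.00 & 0.205 & 1    & 1.8  & 229.3 & 215.2 & 219.8\\
45 & 1.90 & 0.233 & 1    & 1.35 & 182.0 & 178.2 & 179.3\\ \hline
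-- & 3.00 & 0.331 & 0.65 & 1    & 185.6 & 174.2 & 180.1\\
-- & 3.00 & 0.331 & 1    & 1.8  & 285.5 & 264.9 & 280.3\\
-- & 3.40 & 0.64  & 1    & 1    & 189.7 & 176.8 & 185.6\\
-- & 4.50 & 1     & 1    & 1    & 212.6 & 188.4 & 204.5\\ \hline
\end{tabular}
\caption{The two sides of (\ref{eq:test}) in units of $10^{-6}$. In every row
(\ref{eq:side}) holds and $g^2>\Phi$. The first eight rows use
$C=4.7\times10^{-5}$. The last four use $C=4.2\times10^{-5}$ and $\eta=0$.}
\label{tab:check}
\end{table}

The evaluations are collected in Table~\ref{tab:check}. Its first eight rows
cover $M_0\le M\le3\tev$, where (\ref{eq:width}) and the larger value of $C$
apply. Above $3\tev$, half of (\ref{eq:width}) still gives $F\le0.432$ for
$\tb\ge32$ and $F\le0.331$ for $\tb\ge45$. Since only $f/F$ matters, the ninth
and tenth rows continue each of the eight exclusions to arbitrarily large $M$.
The last two rows need no information on $\tb$. One uses $\gamma\ge10^{-3}$ up to
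$4.5\tev$, and the other uses $F\le1$ beyond.

For purely resonant annihilation, cosmology and direct detection alone thus give
\begin{equation}
\max(m_A,2m_\chi)<
\begin{cases}
3.4\tev, & 2\le\tb\le65,\\
2.15\tev,& \tb\ge32,\\
1.83\tev,& \tb\ge40,\\
1.70\tev,& \tb\ge45,\\
1.55\tev,& \tb\ge50.
\end{cases}
\label{eq:ceilings}
\end{equation}
For a bino-like neutralino in the CMSSM, $m_\chi\simeq0.44\,m_{1/2}$, and the
fourth line means $m_{1/2}\lesssim1.9\tev$ for all $m_0$ and $A_0$.

The upper limits (\ref{eq:ceilings}) fall with $\tb$, mainly because a wider
resonance depletes neutralinos less efficiently. The lower limits
(\ref{eq:atlas}) rise with $\tb$. The two meet at $\tb\simeq40$, with no margin
to spare. At larger $\tb$ they conflict. By the fifth and sixth rows of
Table~\ref{tab:check}, a point in the funnel can satisfy (\ref{eq:xi}),
(\ref{eq:lz}) and (\ref{eq:atlas}) together only if
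\begin{equation}
f<0.82\quad(\tb\ge45),\qquad\qquad f<0.65\quad(\tb\ge50).
\label{eq:closure}
\end{equation}
{\em The resonance by itself can no longer give an acceptable relic abundance at
these values of $\tb$.}

Ordinary sfermion exchange is too weak to make up the difference. For a pure bino
and unmixed sfermions no lighter than $\chi$, the $p$-wave formula of
Ref.~\cite{adg}, summed over all hypercharges, gives
$\langle\sigma v\rangle\lesssim(95/18)\,g'^4/(16\pi m^2x)$. This amounts to at most
about $2.5\%/\hat m^2$ of $I$. We quote this estimate only for orientation, and
(\ref{eq:closure}) does not depend on it. Co-annihilation with a stau or with
higgsinos can give a much larger share, and points where it does so are not
excluded here.

The main uncertainties lie in the inputs. We have applied the two experimental
limits as cuts and assign no combined significance. For $f=1$, the seventh and
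eighth rows of Table~\ref{tab:check} show that the exclusion survives if the true
scattering rate is smaller than ours by a factor of $1.35$ for $\tb\ge45$, or
$1.8$ for $\tb\ge50$. These factors have to absorb any downward effect of the
hadronic and halo inputs, of squark exchange and of loops. For comparison, a
$3\sigma$ shift of the hadronic inputs lowers $\ssi$ by up to $22\%$ in the
analysis of Ref.~\cite{bbc}, a factor of $1.28$. The exclusion is therefore
considerably firmer at $\tb\ge50$ than at $45$. Early kinetic decoupling, which
assumption (iii) leaves out, matters most for narrow resonances~\cite{binder}
and hence for the first line of (\ref{eq:ceilings}).

Finally, we compare with other analyses. The point RRN7 of Ref.~\cite{rrn} tests
the normalization of our bound. It has $\tb=50$, $m=424.6\gev$, $m_A=917.5\gev$
and $\mu=1038\gev$, so that $g_A\simeq0.019$. Taking $\gamma=0.025$ and $f=1$, we
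have $\mathcal F(3.1,0.5)\simeq0.024$. Equations (\ref{eq:boltz}) and
(\ref{eq:Iupper}), which do not need $m\ge0.6\tev$, then give
$\Omega_\chi h^2\gtrsim0.14$. The full numerical result of Ref.~\cite{rrn} is
$0.16$, so little is lost in the inequalities at this point.

Compared with Ref.~\cite{eoss}, the exclusion (\ref{eq:closure}) is not tied to
$A_0=0$ or to selected values of $\tb$, and it uses no prediction of $m_h$.
It applies equally to models with non-universal scalar masses that satisfy our
assumptions. On the other hand, Ref.~\cite{eoss} also treats strips with strong
co-annihilation, which we do not. Our results agree with Ref.~\cite{hooper}, where
the smallest cross sections occur near $\tb=10$. There the resonance is narrow,
and we bound the funnel but do not close it. That the CMSSM has no funnel for
$\mu>0$ well below $\tb\simeq45$ is a numerical finding, obtained for $A_0=0$ in
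Refs.~\cite{rrn,eoss}, which we have not rederived. We make no claim for $\mu<0$,
where $h$ and $H$ exchange interfere destructively~\cite{hw}.

\section{Summary}\label{sec:summary}

Resonant annihilation through the heavy Higgs bosons needs an $A\chi\chi$ coupling
of at least the size (\ref{eq:relic}), wherever the pole lies. For $\mu>0$ the
identity (\ref{eq:identity}) turns this into the lower bound (\ref{eq:floor}) on
the scattering rate. With the LZ limit, a purely resonant funnel ends below
$m_\chi=1.7\tev$ in general and below $0.85\tev$ for $\tb\ge45$.

At $\tb\ge45$, what is left lies inside the region excluded by searches for
$H/A\to\tau\tau$. Under the assumptions stated above, the wide resonance that
enlarged the allowed region of the CMSSM at large $\tb$ is therefore no longer
viable without substantial help from other annihilation processes. This
conclusion does not depend on where a spectrum calculation places the resonance
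in the $(m_{1/2},m_0)$ plane.

\end{document}
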